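\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mi}{M^{\rm int}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Generic uniqueness for the wave equation with sources and observations on arbitrary disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a compact Riemannian manifold from the operator $\Lambda_{\Gamma_1,\Gamma_2}$ that maps Dirichlet data of waves on a boundary set $\Gamma_1$ to their Neumann data on another set $\Gamma_2$. We prove that for a residual set of smooth metrics, in every conformal class, $\Lambda_{\Gamma_1,\Gamma_2}$ determines the manifold among all smooth compact manifolds, whatever the nonempty open sets $\Gamma_1$ and $\Gamma_2$ are. The proof has two parts. Uniqueness holds if the traces of the normalized eigenfunctions of frequency at most $\omega$ are bounded below by $e^{-o(\omega)}$ along one sequence of $\omega$, and a generic metric has this property. The rate $e^{-o(\omega)}$ is optimal, and genericity cannot be dropped. We also show, without any controllability assumption, that measurements on a sufficiently long finite time interval determine the measurements for all times. The uniqueness results hold on closed manifolds as well.
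\end{abstract}

\section{Introduction and main results}

Let $(M,g)$ be a compact, connected and smooth Riemannian manifold of dimension $n\ge2$. Except in Theorem \ref{thm:closed}, its boundary is nonempty. We write $A=-\Delta_g$, with domain $H^2(M)\cap H^1_0(M)$, and $\p_\nu$ for the exterior unit normal derivative. Given $f\in C_0^\infty((0,\infty)\times\p M)$, let $v^f$ solve
\[
(\p_t^2-\Delta_g)v=0\ \text{ in }(0,\infty)\times M,\qquad v|_{(0,\infty)\times\p M}=f,\qquad v|_{t=0}=\p_tv|_{t=0}=0 .
\]
For nonempty open sets $\Gamma_1,\Gamma_2\subset\p M$ and $T\in(0,\infty]$, the restricted Dirichlet-to-Neumann operator is
\[
\Lambda^T_{\Gamma_1,\Gamma_2}f=\p_\nu v^f|_{(0,T)\times\Gamma_2},\qquad f\in C_0^\infty((0,T)\times\Gamma_1).
\]
We omit $T$ when $T=\infty$.

We compare $(M,g)$ with a second manifold $(\tilde M,\tilde g)$ of the same kind, whose objects carry a tilde. Each $\Gamma_p$ is identified with an open subset of $\p\tilde M$ by a diffeomorphism, which is not assumed to be an isometry. The two manifolds are called \emph{equivalent} if some isometry $M\to\tilde M$ restricts to these identifications on $\Gamma_1$ and $\Gamma_2$.

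Lassas and Oksanen \cite{LO10} proved that $\Lambda_{\Gamma_1,\Gamma_2}$ determines the manifold when $\overline\Gamma_1\cap\overline\Gamma_2\ne\emptyset$. For sets at a positive distance, they later proved uniqueness under exact controllability or a strong lower bound on the eigenfunctions \cite{LO14}. Our main result is that a generic metric needs no condition at all.

\begin{theorem}\label{thm:generic}
There is a $G_\delta$ set $\mathcal G$ of smooth metrics on $M$, dense in every conformal class in the $C^\infty$ topology, with the following property. Let $g\in\mathcal G$, let $\Gamma_1,\Gamma_2\subset\p M$ be any nonempty open sets, and let $(\tilde M,\tilde g)$ be any manifold with $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$. Then $(M,g)$ and $(\tilde M,\tilde g)$ are equivalent.
\end{theorem}

The metric $\tilde g$ need not be generic. In particular, the theorem applies to $g=c^{-2}dx^2$ for a generic wave speed $c$ on a Euclidean domain. It rests on a criterion in terms of
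\[
K_\Gamma(\omega)=\sup\left\{\frac{\|\phi\|_{L^2(M)}}{\|\p_\nu\phi\|_{L^2(\Gamma)}}:\ \phi\ne0,\ A\phi=\lambda\phi,\ \lambda\le\omega^2\right\}.
\]
One always has $K_\Gamma(\omega)\le Ce^{C\omega}$, see (\ref{eq:spectral}) below.

\begin{theorem}\label{thm:criterion}
Let $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$, and let $K$ be one of the functions $K_{\Gamma_1}+K_{\Gamma_2}$, $K_{\Gamma_1}+\tilde K_{\Gamma_1}$ and $K_{\Gamma_2}+\tilde K_{\Gamma_2}$. If
\begin{equation}\label{eq:liminf}
\liminf_{\omega\to\infty}\ \omega^{-1}\log K(\omega)\le0,
\end{equation}
then $(M,g)$ and $(\tilde M,\tilde g)$ are equivalent.
\end{theorem}

Some metrics must be excluded from Theorem \ref{thm:generic}. The next result adapts to the boundary problem a mechanism due to Ylinen \cite{Yl}. Here $\mathbb D$ is the closed unit ball of $\R^{n-1}$.

\begin{theorem}\label{thm:example}
On $S^1\times\mathbb D$ there are nonisometric smooth metrics $g$ and $\tilde g$, arbitrarily close to a flat metric, and nonempty open boundary sets such that $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$.
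\end{theorem}

Multiplying these two metrics by a small constant gives counterexamples with $K(\omega)\le Ce^{\eps\omega}$ for any given $\eps>0$. Thus a bound $K(\omega)\le Ce^{\kappa(\omega)}$ for large $\omega$ guarantees uniqueness if and only if $\liminf\kappa(\omega)/\omega\le0$.

We next turn to measurements of finite duration.

\begin{theorem}\label{thm:time}
To each $(M,g,\Gamma_1,\Gamma_2)$ one can assign a finite number $T_*$ such that, for any two manifolds, $\Lambda^T_{\Gamma_1,\Gamma_2}=\tilde\Lambda^T_{\Gamma_1,\Gamma_2}$ with $T\ge\max(T_*,\tilde T_*)$ implies $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$.
\end{theorem}

This theorem also holds for the operators $-\Delta_g+q$ of \cite{LO10}, see Remark \ref{rem:potential}. It therefore gives a finite time version of \cite[Theorem 1]{LO10}. At the price of a longer time, it also removes the exact controllability assumption from \cite[Theorem 3]{LO10}.

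\begin{theorem}\label{thm:closed}
Theorems \ref{thm:generic}, \ref{thm:criterion} and \ref{thm:time} hold for closed manifolds. In this case $\Gamma_1,\Gamma_2\subset M$ are open, $\Lambda^T_{\Gamma_1,\Gamma_2}$ maps a source supported in $(0,T)\times\Gamma_1$ to the restriction of the resulting wave to $(0,T)\times\Gamma_2$, and $\phi$ replaces $\p_\nu\phi$ in the definition of $K_\Gamma$.
\end{theorem}

Two limitations should be noted. Theorems \ref{thm:generic} and \ref{thm:criterion} concern the Laplace--Beltrami operator, and we do not prove them in the presence of an unknown potential. Also, $T_*$ is given by the exponent in an elliptic estimate, and we do not know whether it can be bounded by the diameter.

The proofs are organized as follows. Equal data produce an operator $U$, a priori unbounded, that intertwines the two Laplacians. Under (\ref{eq:liminf}), a quantitative unique continuation theorem for waves shows that $U$ is induced by an isometry. To obtain (\ref{eq:liminf}) generically, we first separate the eigenvalues by polynomial gaps. We then make exponentially small conformal perturbations that carry a part of each eigenfunction to the boundary along a bounded number of geodesic segments.

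We close the introduction with an account of earlier work. The case $\Gamma_1=\Gamma_2$ was solved by the boundary control method \cite{Be,BeKu,KaKu,KKL} together with Tataru's theorem \cite{Ta}. The hypothesis of \cite{LO14} is that $\|\p_\nu\phi\|_{L^2(\Gamma_1)}\ge c\sqrt\lambda\,\|\phi\|_{L^2(M)}$ for all eigenfunctions of both manifolds. Its analogue for closed manifolds is treated in \cite{LNOY}. Lower order terms are recovered under controllability and convexity assumptions in \cite{KKLO}, and counterexamples at a fixed frequency are given in \cite{DKN}.

The closest work is that of Ylinen \cite{Yl} on closed manifolds. He proves uniqueness when $K(\omega)\le Ce^{\omega a(\omega)}$ for all $\omega \geq 1$, where $a$ is nonincreasing and satisfies Ingham's condition $\int_1^\infty a(\omega)\omega^{-1}d\omega<\infty$, and he constructs nonisometric manifolds with the same data. Ingham's condition comes from the use of compactly supported mollifiers in time. We use Gaussian ones and the estimates of Laurent and L\'eautaud \cite{LL}. This allows any rate $o(\omega)$, and requires it only along a sequence, which is essential for Theorem \ref{thm:generic}. The operator $U$ is implicit in \cite{LO10} and appears in \cite{Yl}, and our local extension of an isometry follows the scheme of \cite{LO14}. Generic simplicity of the spectrum goes back to \cite{Uh,BW}; here we need a quantitative form of it. We are not aware of an earlier generic uniqueness theorem for disjoint data.

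\section{Spectral analysis of the data}\label{sec:data}

Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $A$, with real orthonormal eigenfunctions $\phi_k$. The frequency of $\phi_k$ is $\sqrt{\lambda_k}$. We write $E_\lambda=\ker(A-\lambda)$, and denote by $P_\lambda$ and $\Pi_\omega$ the orthogonal projections onto $E_\lambda$ and onto the frequencies at most $\omega$. Unmarked norms and inner products are those of $L^2(M,dV_g)$. We use freely Weyl's law and the elliptic estimate $\|\Pi_\omega b\|_{C^l}\le C_l\omega^{n+l}\|b\|$, $\omega\ge1$.

The following lemma is derived from known results in the appendix. It is important that $\gamma$ does not depend on $r$.

\begin{lemma}\label{lem:small}
Let $g_0$ be a smooth metric on $M$, and let $B(x,r)\subset M$ denote its balls. There are $r_0,\gamma\in(0,1)$, and constants $C_r$ for $r\le r_0$, with the following property. Let $g=e^{2\varphi}g_0$ with $\|\varphi\|_{C^2}\le1$. Suppose that $(\p_s^2+\Delta_g)u=0$ and $|u|\le H$ in $(-2r,2r)\times B(x,8r)$, and that $u=0$ on the part of this set in $\R\times\p M$. Then
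\[
\sup_{(-r,r)\times B(x,4r)}|u|\le C_r\,\eps^\gamma H^{1-\gamma}
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\eps=\sup_{(-r,r)\times E}|u|$, where $E\subset B(x,r)$ has measure at least $|B(x,r)|/3$;
\item[(b)] $x\in\p M$ and $\eps=\|\p_\nu u\|_{L^2((-r,r)\times(B(x,r)\cap\p M))}$.
\end{itemize}
\end{lemma}

Let $\Gamma\subset\p M$ be open and nonempty. Applying (b), and then (a) along chains of balls, to $u=\cosh(s\sqrt A)b$ gives the spectral inequality of Lebeau, Robbiano and Jerison \cite{LR,JL}: for some $C$ and $c\ge1$,
\begin{equation}\label{eq:spectral}
\|b\|\le Ce^{c\omega}\|\p_\nu\cosh(s\sqrt A)b\|_{L^2((-1,1)\times\Gamma)},\qquad b=\Pi_\omega b .
\end{equation}
In particular $K_\Gamma(\omega)\le Ce^{(c+1)\omega}$. The constants are uniform in $\varphi$.

On $\Gamma_1$ write $dS_{\tilde g}=\eta\,dS_g$. Define
\[
\cN_pu=\p_\nu u|_{\Gamma_p},\qquad \tilde\cN_1u=\eta\,\p_{\tilde\nu}u|_{\Gamma_1},\qquad \tilde\cN_2u=\p_{\tilde\nu}u|_{\Gamma_2}.
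\]
Their adjoints are taken with respect to $dS_g$ and act on compactly supported functions. By (\ref{eq:spectral}), these trace operators are injective on each eigenspace.

\begin{lemma}\label{lem:data}
Suppose that $\Lambda^T_{\Gamma_1,\Gamma_2}=\tilde\Lambda^T_{\Gamma_1,\Gamma_2}$ for some $T\in(0,\infty]$. Then
\begin{equation}\label{eq:mult}
\cN_2\,\mm(\sqrt A)\,\cN_1^*=\tilde\cN_2\,\mm(\sqrt{\tilde A})\,\tilde\cN_1^*
\end{equation}
whenever $\mm(\mu)=\int\vartheta(t)\cos(t\mu)dt$ with $\vartheta\in C_0^\infty(-T,T)$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$;
\item[(ii)] $\cN_2P_\lambda\cN_1^*=\tilde\cN_2\tilde P_\lambda\tilde\cN_1^*$ for all $\lambda$;
\item[(iii)] for all $\lambda$ there is an isomorphism $U:E_\lambda\to\tilde E_\lambda$ with $\tilde\cN_2U=\cN_2$ and $\tilde\cN_1(U^*)^{-1}=\cN_1$.
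\end{itemize}
\end{lemma}

\begin{proof}
For $f\in C_0^\infty(\R\times\Gamma_1)$, let $v^+$ and $v^-$ be the waves with boundary value $f$ that vanish in the far past and in the far future, respectively. Expanding in eigenfunctions gives
\begin{equation}\label{eq:pm}
v^+(t)-v^-(t)=-\int\frac{\sin((t-t')\sqrt A)}{\sqrt A}\,\cN_1^*f(t')\,dt',
\end{equation}
and the series converges in $C^\infty(M)$. If $f$ is supported in $|t|<T$, then $\Lambda^T_{\Gamma_1,\Gamma_2}$ determines $\cN_2v^\pm(0)$ by causality, time translation and time reversal. Taking $f=-\vartheta'(t)h(x)$ proves (\ref{eq:mult}).

If (i) holds, (\ref{eq:mult}) extends by continuity to all even Schwartz functions, and (ii) follows. Conversely, assume (ii). By a partition of unity it suffices to consider $f$ supported in a time interval shorter than $T$. The responses agree during that interval by assumption. After it $v^-=0$, and they agree by (\ref{eq:pm}).

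The map $P_\lambda\cN_1^*$ is onto $E_\lambda$, since $\cN_1$ is injective there. Hence (ii) implies $\cN_2E_\lambda=\tilde\cN_2\tilde E_\lambda$, which defines $U$. Then (ii) becomes $UP_\lambda\cN_1^*=\tilde P_\lambda\tilde\cN_1^*$, whose adjoint is the second identity in (iii). Reversing these steps gives the converse.
\end{proof}

We extend $U$ linearly to the space $\mathcal E$ of finite sums of eigenfunctions. Then $UA=\tilde AU$ on $\mathcal E$.

\section{Inverse problem with subexponential eigenfunction bounds}\label{sec:criterion}

This section is devoted to Theorem \ref{thm:criterion}. Let $\phi\in E_\lambda$ and $\tilde\phi\in\tilde E_\lambda$, where $\lambda\le\omega^2$. If $\cN_2\phi=\tilde\cN_2\tilde\phi$, then $\|\phi\|\le C\omega^CK_{\Gamma_2}(\omega)\|\tilde\phi\|$. If $\cN_1\phi=\tilde\cN_1\tilde\phi$, then
\[
\|\phi\|^2\le K_{\Gamma_1}(\omega)^2\|\p_\nu\phi\|_{L^\infty}\|\p_{\tilde\nu}\tilde\phi\|_{L^1(dS_{\tilde g})}\le C\omega^CK_{\Gamma_1}(\omega)^2\|\phi\|\,\|\tilde\phi\| .
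\]
The same estimates hold with the manifolds interchanged. In each of the three cases of Theorem \ref{thm:criterion}, we thus find $\omega_j\to\infty$ and $a_j$ with
\begin{equation}\label{eq:Ubound}
\|U\Pi_{\omega_j}\|+\|U^{-1}\tilde\Pi_{\omega_j}\|\le e^{a_j},\qquad\log\omega_j\le a_j=o(\omega_j).
\end{equation}
Put $\tau_j=\sqrt{a_j\omega_j}$, so that $a_j=o(\tau_j)$ and $\tau_j=o(\omega_j)$.

\begin{lemma}\label{lem:uc}
Let $\|b_j\|\le e^{Ca_j}$ and $w_j(t)=\cos(t\sqrt A)e^{-A/\omega_j}b_j$. Let $y\in M$ and $\rho,c>0$. Suppose that one of the following holds uniformly for $|t|<\rho$:
\begin{itemize}
\item $y\in\Mi$, and $w_j=O(e^{-c\omega_j})$ in a neighborhood of $y$;
\item $y\in\p M$, and $\p_\nu w_j=O(e^{-c\omega_j})$ in a neighborhood of $y$ in $\p M$.
\end{itemize}
Then every $x\in M$ with $d(x,y)<\rho$ has a neighborhood in which $e^{-A/\tau_j}w_j(0)=O(e^{-c'\tau_j})$ for some $c'>0$.
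\end{lemma}

\begin{proof}
We drop the index $j$. A sequence is \emph{negligible} at a point if it is $O(e^{-c\omega})$ in a neighborhood of that point for some $c>0$. Let $\mathcal Z\subset\R\times M$ be the open set where $w$ is negligible. The eigenfunction expansion gives two facts.
\begin{itemize}
\item[(F1)] Each derivative of $w$ is bounded by $e^{O(a)}$ on $\R\times M$. By interpolation, negligibility can therefore be tested in $L^2$, and it passes to derivatives.
\item[(F2)] For every $\beta>0$, the function $w$ is within $O(e^{-\beta^2\omega/2})$, in every $C^l$, of a function whose time frequencies lie in $[-\beta\omega,\beta\omega]$.
\end{itemize}

\emph{Step 1.} Let $X\in\R\times\Mi$, and let $\theta$ be smooth with $\theta(X)=0$ and $|\p_t\theta|<|\nabla_x\theta|$ at $X$. We claim that $X\in\mathcal Z$ if $V\cap\{\theta>0\}\subset\mathcal Z$ for a small neighborhood $V$ of $X$.

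We use \cite[Theorem 3.1]{LL}, which applies to $\Box=\p_t^2-\Delta_g$ and any noncharacteristic surface \cite[Section 1.2]{LL}. For a function $\chi$ write $\chi_\omega=e^{-D_t^2/\omega}\chi$. Let $\zeta\in C_0^\infty(\R)$ be the frequency cutoff of \cite{LL}, equal to one near zero, and put $M^\mu=\zeta_\omega(D_t/\mu)$. The theorem gives $\chi\in C_0^\infty(V\cap\{\theta>0\})$, and $\chi'\in C_0^\infty(V)$ equal to one near $X$, such that for each $\kappa>0$ there are $C,\kappa',\beta>0$ with
\[
\|M^{\beta\omega}(\chi'_\omega u)\|_{H^1}\le Ce^{\kappa\omega}\big(\|M^\omega(\chi_\omega u)\|_{H^1}+\|\Box u\|_{L^2(V)}\big)+Ce^{-\kappa'\omega}\|u\|_{H^1}.
\]
This holds for large $\omega$ and all $u\in C_0^\infty(\R^{1+n})$, hence for compactly supported $u\in H^2$.

Take for $u$ the product of $w$ and a cutoff equal to one on $V$. The regularized cutoffs have Gaussian decay away from the supports of $\chi$ and $\chi'$. So by (F1) the right side is exponentially small when $\kappa$ is small, and $\chi'_\omega(u-w)$ is exponentially small in $L^2$. Up to exponentially small errors, both $\chi'_\omega$ and $w$ have time frequencies bounded by an arbitrarily small multiple of $\omega$; for $w$ this is (F2). On such frequencies the symbol of $M^{\beta\omega}$ is $1+O(e^{-c\omega})$. Hence $\chi'_\omega w$ is exponentially small in $L^2$. As $\chi'_\omega\to1$ near $X$, the claim follows.

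\emph{Step 2.} Let $y\in\p M$ and $|t_0|<\rho$. In boundary normal coordinates at $y$, extend $g$ smoothly to $x^n<0$ and set
\[
u=w-x^n\p_{x^n}w|_{x^n=0}\quad\text{for }x^n\ge0,\qquad u=0\quad\text{for }x^n<0 .
\]
Then $u\in C^{1,1}$, and $\Box u$ is negligible at $(t_0,y)$. The bounds (F1) and (F2) hold for $u$ up to second derivatives. The argument of Step 1 with $\theta=-x^n$ shows that $u$, and therefore $w$, is negligible at $(t_0,y)$. Since $\mathcal Z$ is open, we may decrease $\rho$ slightly and move $y$ slightly into the interior. So in both cases we may assume that $y\in\Mi$ and $(-\rho,\rho)\times\{y\}\subset\mathcal Z$.

\emph{Step 3.} Let $B(y,\delta)\subset\Mi$ be a normal ball. Choose a smooth function $F$ on $[0,\delta)$ with $F(s)=s$ for $s\le\delta/2$, $F'\ge1$, and $F(s)\to\infty$ as $s\to\delta$. Suppose that some $(t,x)\notin\mathcal Z$ has $d(x,y)\le\delta/2$ and $|t|+d(x,y)<\rho$. For small $\eps>0$, the function $\sqrt{t^2+\eps}+F(d(x,y))$ then attains a minimum smaller than $\rho$ on $(\R\times B(y,\delta))\setminus\mathcal Z$. At a minimum point $x\ne y$, and the level surface is timelike. This contradicts Step 1. Iterating along interior curves of almost minimal length, we obtain
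\[
\{(t,x):x\in\Mi,\ |t|+d(x,y)<\rho\}\subset\mathcal Z .
\]

\emph{Step 4.} Let $x\in M$ and $d(x,y)+2\eps<\rho$. Choose $r<\min(\eps,r_0)$ with $r^2<\gamma\eps^2/8$, and a compact set $E\subset B(x,r)\cap\Mi$ with $|E|\ge|B(x,r)|/3$. By Step 3, $w=O(e^{-c\omega})$ on $[-\eps,\eps]\times E$. The function
\[
h(s)=\cosh(s\sqrt A)e^{-A/\tau}w(0)=\sqrt{\frac{\tau}{4\pi}}\int e^{-\tau(t-is)^2/4}w(t)\,dt
\]
is harmonic on $\R\times M$. For $|s|\le2r$ it is bounded by $e^{\tau r^2+o(\tau)}$ on $M$ and by $e^{\tau(r^2-\eps^2/4)+o(\tau)}$ on $E$. Lemma \ref{lem:small}(a) gives $|h(0)|\le e^{\tau(r^2-\gamma\eps^2/4)+o(\tau)}$ on $B(x,4r)$.
\end{proof}

We call $(y,\tilde y)\in M\times\tilde M$ a \emph{matched pair} in two cases. The first is that $y\in\Gamma_2$ and $\tilde y$ is the point identified with it. The second is that both points are interior, and there is an isometry $F$ between neighborhoods of them such that $F(y)=\tilde y$ and $(U\phi)\circ F=\phi$ near $y$ for all $\phi\in\mathcal E$. The neighborhood is the same for all $\phi$. This notion is symmetric in the two manifolds.

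\begin{lemma}\label{lem:distance}
For each $x\in\Mi$ there is $\Phi(x)\in\tilde M$ such that $\tilde d(\Phi(x),\tilde y)=d(x,y)$ for all matched pairs $(y,\tilde y)$.
\end{lemma}

\begin{proof}
Put $s_j=\omega_j^{-1}+\tau_j^{-1}$. Let $k_j$ and $k_j'$ be the kernels of $U\Pi_{\omega_j}e^{-s_jA}$ and $U^{-1}\tilde\Pi_{\omega_j}e^{-s_j\tilde A}$. Both are bounded by $e^{O(a_j)}$.

Suppose that, along a subsequence, $x_j\to x$, $\tilde x_j\to\tilde x$ and $|k_j(\tilde x_j,x_j)|\ge e^{-O(a_j)}$. We claim that $\tilde d(\tilde x,\tilde y)\ge d(x,y)$ for every matched pair. Let $\rho<\rho'<d(x,y)$ and $|t|<\rho$. The operator $\cos(t\sqrt A)e^{-A/\omega_j}$ is an average of the operators $\cos(t'\sqrt A)$ against a Gaussian centered at $t$. Split the average by a smooth cutoff that is supported in $|t'|<\rho'$ and equals one near $[-\rho,\rho]$. By finite speed of propagation, the first part applied to $\delta_{x_j}$ vanishes near $y$. The second part has an exponentially small smooth kernel, and so has the contribution of the frequencies above $\omega_j$. Thus $\cos(t\sqrt A)e^{-A/\omega_j}\Pi_{\omega_j}\delta_{x_j}$ is $O(e^{-c\omega_j})$ in $C^1$ near $y$.

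Since the pair is matched, Lemma \ref{lem:uc} applies on $\tilde M$ at $\tilde y$, with $b_j=U\Pi_{\omega_j}\delta_{x_j}$. If $\tilde d(\tilde x,\tilde y)<\rho$, it gives $k_j(\tilde x_j,x_j)=O(e^{-c'\tau_j})$. This is impossible because $a_j=o(\tau_j)$, and the claim follows. The symmetric claim holds for $k'_j$.

Now fix $x\in\Mi$. Then
\[
\int_{\tilde M}k_j'(x,\tilde x)k_j(\tilde x,x)\,dV_{\tilde g}(\tilde x)=\sum_{\lambda_k\le\omega_j^2}e^{-2s_j\lambda_k}\phi_k(x)^2\ge e^{-2s_j\lambda_1}\phi_1(x)^2,
\]
and $\phi_1(x)\ne0$. So there are points $\tilde x_j$ at which both $|k_j(\tilde x_j,x)|$ and $|k_j'(x,\tilde x_j)|$ are at least $e^{-O(a_j)}$. Let $\Phi(x)$ be a limit point of $\tilde x_j$, and apply the two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $x$ have boundary normal coordinates $(y,s)$, with $y$ near a fixed point of $\Gamma_2$ and $s>0$ small. The restrictions of $d(x,\cdot)$ and $\tilde d(\Phi(x),\cdot)$ to $\Gamma_2$ coincide, and have the unique minimum $s$ at $y$. Any boundary point nearest to $\Phi(x)$ lies within $2s$ of $y$, hence in $\Gamma_2$. Therefore $\Phi(x)$ also has coordinates $(y,s)$, and $\Phi$ is a diffeomorphism on the set of these points $x$.

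For $y'\in\Gamma_2$ near $y$, the function $d(\cdot,y')$ is smooth near $x$. Its differential has length one for both $g$ and $\Phi^*\tilde g$. As $y'$ varies, these differentials fill an open part of the unit cosphere at $x$. Hence $g=\Phi^*\tilde g$ there. For $\phi\in E_\lambda$, the difference $(U\phi)\circ\Phi-\phi$ now solves the eigenvalue equation with zero Cauchy data on a piece of $\Gamma_2$, so it vanishes. We conclude that the open set $\Omega$ of interior points of $M$ that belong to a matched pair is nonempty. The partner of $y\in\Omega$ is $\Phi(y)$ by Lemma \ref{lem:distance}.

We show that $\Omega$ is closed in $\Mi$. Let $y_i\in\Omega$ and $y_i\to y_\infty\in\Mi$. Along a subsequence $\Phi(y_i)\to\tilde y_\infty$. This point is interior, because $U\phi_1(\tilde y_\infty)=\phi_1(y_\infty)\ne0$. Choose $\delta>0$ and $y=y_i$ such that $d(y,y_\infty)<\delta$ and the balls of radius $2\delta$ about $y$ and $\Phi(y)$ are interior normal balls. Let $F$ be the local isometry at $y$.

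For a unit vector $v$ and $0<s<\delta$, put $x=\exp_y(sv)$. Then $\Phi(x)$ is at distance $s$ from $F(y)$, and at distance $s-s'$ from $F(\exp_y(s'v))$ for small $s'>0$. Hence $\Phi(x)=\exp_{F(y)}(s\,dF(v))$, and $\Phi$ is a diffeomorphism on $B(y,\delta)$. Using $d(\cdot,y')$ with $y'$ near $y$, we see as above that it is an isometry. Unique continuation gives $(U\phi)\circ\Phi=\phi$ on $B(y,\delta)$. So $y_\infty\in\Omega$.

Thus $\Omega=\Mi$, and by symmetry $\Phi$ maps $\Mi$ onto $\tilde M^{\rm int}$. It preserves distances, so it extends to a distance preserving bijection $M\to\tilde M$. The extension preserves the distance to the boundary and the normal geodesics, and is therefore smooth. On $\Gamma_2$ it is the given identification.

Finally, $U\phi=\phi\circ\Phi^{-1}$ is unitary, so $\tilde\cN_1(\phi\circ\Phi^{-1})=\cN_1\phi$ by Lemma \ref{lem:data}. By density this holds for all $\phi\in H^2\cap H_0^1$. Their normal derivatives include all smooth functions on $\p M$, so $\Phi$ is the given identification on $\Gamma_1$ as well.
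\end{proof}

\section{Inverse problem with a generic metric}\label{sec:generic}

We deduce Theorem \ref{thm:generic} from the following perturbation result.

\begin{proposition}\label{prop:density}
Let $g_0$ be a smooth metric on $M$, let $\Gamma^1,\dots,\Gamma^l\subset\p M$ be open and nonempty, and let $m\ge n+4$ and $\eps>0$. For every large $\omega$ there is $\varphi\in H^m(M)$ with $\|\varphi\|_{H^m}<\eps$ such that the metric $e^{2\varphi}g_0$ satisfies $K_{\Gamma^i}(\omega)<e^{\eps\omega}$ for $i=1,\dots,l$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For fixed $\Gamma$, $\omega$ and $C$, the condition $K_\Gamma(\omega)<C$ is open in the $C^4$ topology of metrics. Indeed, along a convergent sequence of metrics, normalized eigenfunctions with eigenvalues at most $\omega^2$ have a subsequence converging in $C^1$ to such an eigenfunction of the limit.

Let $\Gamma^1,\Gamma^2,\dots$ be a base of nonempty open sets of $\p M$. Let $\mathcal G_l$ consist of the smooth metrics such that, for some $\omega>l$, we have $K_{\Gamma^i}(\omega)<e^{\omega/l}$ for all $i\le l$. This set is open. It is dense in each conformal class by Proposition \ref{prop:density}, since $\varphi$ can be approximated by smooth functions. By Baire's theorem, $\mathcal G=\bigcap_l\mathcal G_l$ is dense in each conformal class. For $g\in\mathcal G$ and any $\Gamma_1,\Gamma_2$, the function $K_{\Gamma_1}+K_{\Gamma_2}$ satisfies (\ref{eq:liminf}), and Theorem \ref{thm:criterion} applies.
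\end{proof}

It remains to prove Proposition \ref{prop:density}. We normalize the $H^m$ norm so that it dominates the $C^4$ norm, and consider $g=e^{2\varphi}g_0$ with $\|\varphi\|_{H^m}\le1$. Besides $\omega$, the proof has a small radius $r$ and the parameter
\[
\sigma=\omega^{-L},
\]
where $L$ is a large integer. The constants $C$ do not depend on $r$, $L$ or $\omega$. The constants $C_r$ may depend on $r$ and $L$, and $\omega$ is always so large that $C_r\le\omega$.

Put $\alpha=(n-2)/2$, $A_0=-\Delta_{g_0}$ and $Q_\varphi=\alpha\Delta_{g_0}\varphi+\alpha^2|d\varphi|_{g_0}^2$. Then
\begin{equation}\label{eq:conj}
A-\lambda=e^{-(\alpha+2)\varphi}(A_0+Q_\varphi-\lambda e^{2\varphi})e^{\alpha\varphi}.
\end{equation}
We identify $L^2(dV_g)$ with $L^2(dV_{g_0})$ by the unitary map $u\mapsto e^{n\varphi/2}u$. Then $(A+1)^{-1}$ becomes
\[
R_\varphi=e^\varphi(A_0+Q_\varphi+e^{2\varphi})^{-1}e^\varphi .
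\]
This is a smooth family of compact self-adjoint operators, whose first two derivatives in $\varphi\in H^m$ are uniformly bounded. Its eigenvalues are $\kappa_j=(1+\lambda_j)^{-1}$. Since $dQ_\varphi[\xi]=\alpha e^{2\varphi}\Delta_g\xi$, we have
\begin{equation}\label{eq:D}
D_{jk}(\xi):=(dR_\varphi[\xi]\phi_j,\phi_k)=\kappa_j\kappa_k\int_M\big((\lambda_j+\lambda_k)\xi-\alpha\Delta_g\xi\big)\phi_j\phi_k\,dV_g .
\end{equation}
By Weyl's law and the min-max principle, we can choose $N\le C\omega^n$ such that $\lambda_N>4\omega^2$ and $\lambda_{N+1}\le C\omega^2$ for all these metrics. The eigenfunctions $\phi_1,\dots,\phi_{N+1}$ are bounded by $\omega^C$ in $C^2$.

\begin{lemma}\label{lem:test}
Let $u\in H^2\cap H^1_0$ be real, with $\|u\|_{H^2}\le H$ and $\|u\|\ge\delta$, and let $a\ge1/C$. Then there is a unit vector $\xi\in H^m$ with
\[
\int_M(a\xi-\alpha\Delta_g\xi)u\,dV_g\ge C^{-1}\delta(\delta/H)^{2m}.
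\]
\end{lemma}

\begin{proof}
We may assume $H=1$. Extending and mollifying $u$ at scale $h$ gives $\xi$ with $\|\xi-u\|_{H^1}\le Ch$ and $\|\xi\|_{H^m}\le Ch^{2-m}$. The integral equals $a(\xi,u)+\alpha(d\xi,du)$, which is at least $a(\delta^2-Ch)$. Take $h=\delta^2/(2C)$ and normalize $\xi$.
\end{proof}

We now fix the geometry, using the metric $g_0$. Embed $M$ in a closed manifold of the same dimension. Choose $\ell>0$ such that the injectivity radius of that manifold exceeds $6\ell$ and the boundary normal coordinates of $M$ extend to depth $6\ell$. Two points are \emph{linked} if they are the ends of a geodesic segment in $\Mi$ whose length is between $\ell/2$ and $3\ell$.

There is $J$ such that any two interior points are joined by a chain $x_0,\dots,x_J$ in which consecutive points are linked or equal. Indeed, an interior point lies in the compact connected set $\{d(\cdot,\p M)\ge3\ell\}$ or is linked to it by a normal segment. Moreover, two points of this set at distance at most $\ell/2$ are linked to a common point. Note that $J$ does not depend on $r$.

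Let $r<\min(r_0,\ell/30,1/2)$ be small, and write $B_x=B(x,r)$. Choose $y_i\in\Gamma^i$ with $B_{y_i}\cap\p M\subset\Gamma^i$, and interior points $z_i\in B_{y_i}$. Cover $M$ by finitely many balls $B_x$ with interior centers, and fix a chain from each center to each $z_i$. Let $\cX$ be the finite set of all points of these chains.

For $x\in\cX$ put $\chi_x=\zeta_x^{L+3}$, where $\zeta_x\in C_0^\infty(B_x\cap\Mi)$ takes values in $[0,1]$ and equals one near $x$. Since $|\Delta_g\chi_x|\le C_r\zeta_x^{L+1}$, we have
\begin{equation}\label{eq:chi}
\alpha|\Delta_g\chi_x|\le\lambda\chi_x+\sigma\qquad\text{for }\lambda\ge r^2\omega^2/4 .
\end{equation}

The next lemma separates the eigenvalues. It also shows that an eigenfunction which is small on $B_x$ has no close spectral neighbor which is large near $x$.

\begin{lemma}\label{lem:gap}
Let $L$ be large enough. There is $\varphi_*=\varphi^\flat+\xi_*$, with
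\[
\varphi^\flat=\sum_{x\in\cX}t_x\chi_x,\qquad|t|\le C_r\omega^{-2},\qquad\|\xi_*\|_{H^m}\le C\sigma\omega^{-2},
\]
with the following property. Define $\cU=\{\varphi:\|\varphi-\varphi_*\|_{H^m}\le\sigma^2\}$ and $\cK=\{k:r^2\omega^2/2\le\lambda_k(\varphi_*)\le2\omega^2\}$. Then for $\varphi\in\cU$,
\begin{equation}\label{eq:gap}
\lambda_{j+1}-\lambda_j\ge\sigma\omega^{-C},\qquad j\le N,
\end{equation}
and, whenever $x\in\cX$, $k\in\cK$ and $0<|\lambda_j-\lambda_k|\le1$,
\begin{equation}\label{eq:neighbor}
\int_M\chi_x\phi_j^2\,dV_g\le\omega^C\big(|\lambda_j-\lambda_k|^{1/2}+\|\phi_k\|^2_{L^2(B_x)}\big).
\end{equation}
For $k\le N$, the signs can be chosen so that $\varphi\mapsto\phi_k\in L^2$ is smooth on $\cU$, with first two derivatives bounded by $\omega^C\sigma^{-2}$.
\end{lemma}

\begin{proof}
For $z=(t,\xi)\in\R^{\cX}\times H^m$ put
\[
\varphi(z)=\sum_xt_x\chi_x+\xi,\qquad|z|^2=|t|^2+\sigma^{-1}\|\xi\|_{H^m}^2,\qquad F(z)=\sum_{k\le N}(N+1-k)\kappa_k(\varphi(z)).
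\]
Let $\Theta=N^2\omega^2$, and maximize $F(z)-\Theta|z|^2$ over a ball $|z|\le1/C_r$ on which $\|\varphi(z)\|_{H^m}\le1$. The function $F$ is weakly continuous, because $H^m$ embeds compactly in $C^2$. So there is a maximizer $z_*=(t_*,\xi_*)$. As a function of $\varphi$, the sum $F$ has Lipschitz constant at most $CN^2$. Comparing $z_*$ with $0$ and with $(t_*,0)$ gives $|z_*|\le C_r\omega^{-2}$ and $\|\xi_*\|_{H^m}\le C\sigma\omega^{-2}$. Put $\varphi_*=\varphi(z_*)$. Until the last paragraph, all spectral quantities are evaluated at $\varphi_*$.

For an orthonormal system $\Psi=(\psi_k)_{k\le N}$, define
\[
F_\Psi(z)=\sum_{k\le N}(N+1-k)(R_{\varphi(z)}\psi_k,\psi_k).
\]
Ky Fan's principle gives $F_\Psi\le F$, with equality at $z_*$ for $\Psi_*=(\phi_k)_{k \leq N}$. Thus $F_{\Psi_*}-\Theta|z|^2$ has an interior maximum at $z_*$, and $dF_{\Psi_*}(z_*)[z]=2\Theta\langle z_*,z\rangle$. The second derivative of $F_\Psi$ is bounded by $C_rN^2\le\Theta$. Hence the maximality of $z_*$ implies, for $|z|\le1/C_r$ with a larger $C_r$,
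\[
(dF_\Psi-dF_{\Psi_*})(z_*)[z]\le F_{\Psi_*}(z_*)-F_\Psi(z_*)+2\Theta|z|^2 .
\]

Let $j\le N$, $j<k$ and $\delta=\kappa_j-\kappa_k$. Obtain $\Psi$ from $\Psi_*$ by a rotation in the plane of $\phi_j$ and $\phi_k$ that takes $\phi_j$ to a unit vector $\psi$. Then $F_\Psi-F_{\Psi_*}$ is $(R\psi,\psi)-(R\phi_j,\phi_j)$ multiplied by a positive integer. So
\[
(dR[\varphi(z)]\psi,\psi)-D_{jj}(\varphi(z))\le\delta+2\Theta|z|^2 .
\]
The left side is linear in $z$. Taking $|z|=\sqrt{\delta/\Theta}$, or letting $z\to0$ if $\delta=0$, shows that this functional has norm at most $3\sqrt{\Theta\delta}$. The choices $\psi=\phi_k$ and $\psi=(\phi_j+\phi_k)/\sqrt2$ yield
\begin{equation}\label{eq:key}
|(D_{jj}-D_{kk})(\varphi(z))|+|D_{jk}(\varphi(z))|\le8\sqrt{\Theta\delta}\,|z|\qquad\text{for all }z .
\end{equation}

First let $k=j+1$ and $z=(0,\xi)$ with $\|\xi\|_{H^m}=1$. By (\ref{eq:D}),
\[
(D_{jj}-D_{kk})(\xi)=\kappa_j^2\int_M(2\lambda_j\xi-\alpha\Delta_g\xi)(\phi_j^2-\phi_k^2)\,dV_g+O(\delta).
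\]
Since $(\phi_j^2-\phi_k^2)^2+4(\phi_j\phi_k)^2=(\phi_j^2+\phi_k^2)^2$, one of the functions $\phi_j^2-\phi_k^2$ and $\phi_j\phi_k$ has $L^2$ norm at least $1/C$. Apply Lemma \ref{lem:test} to that function. Then (\ref{eq:key}) gives $\omega^{-C}\le8\sqrt{\Theta\delta/\sigma}+C\delta$, which proves (\ref{eq:gap}) at $\varphi_*$.

Next let $j\ne k$, with both eigenvalues in $[r^2\omega^2/4,4\omega^2]$. By (\ref{eq:D}) and (\ref{eq:chi}),
\[
D_{jj}(\chi_x)\ge\kappa_j^2\Big(\lambda_j\int_M\chi_x\phi_j^2\,dV_g-\sigma\Big),\qquad|D_{kk}(\chi_x)|\le C_r\|\phi_k\|_{L^2(B_x)}^2 .
\]
We have $\chi_x=\varphi(z)$ with $|z|=1$. So (\ref{eq:key}) proves (\ref{eq:neighbor}) at $\varphi_*$, the term $\sigma$ being absorbed by means of (\ref{eq:gap}).

On $\cU$ the first $N+1$ eigenvalues move by at most $\omega^C\sigma^2$. Hence (\ref{eq:gap}) persists if $L$ is large. The perturbation formulas for a simple eigenvalue then bound the first and second derivatives of $\phi_k$ by $\omega^C\sigma^{-1}$ and $\omega^C\sigma^{-2}$. So the eigenfunctions move by at most $\omega^C\sigma$, and (\ref{eq:neighbor}) persists too.
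\end{proof}

For $\varphi\in\cU$ and $k\in\cK$, let
\[
G=\sum_{j\ne k}(\lambda_j-\lambda_k)^{-1}(\cdot,\phi_j)\phi_j
\]
be the reduced resolvent. We show that it transmits waves across a link.

\begin{lemma}\label{lem:green}
Let $L$ be large enough, independently of $r$. Let $\varphi\in\cU$ and $k\in\cK$, let $x,x'\in\cX$ be linked, and suppose that $\|\phi_k\|_{L^2(B_{x'})}\le\sigma$. Then there is a real function $h$, supported in $B_{x'}$, with $\|h\|\le1$ and $\|Gh\|_{L^2(B_x)}\ge\omega^{-C}$.
\end{lemma}

\begin{proof}
Write $\lambda_k=\mu^2$. By Lemma \ref{lem:gap}, the potential $V=Q_{\varphi^\flat}-\mu^2(e^{2\varphi^\flat}-1)$ is bounded in every $C^l$ norm, uniformly in $\omega$, and
\[
Q_\varphi-\mu^2e^{2\varphi}=V-\mu^2+O(\sigma)\qquad\text{in }L^\infty .
\]

Let $\rho$ be the $g_0$-distance from a point slightly before $x$ on the geodesic through $x$ and $x'$. In a thin tube of rays around the segment, solve the transport equations
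\[
(2\p_\rho+\Delta_{g_0}\rho)a_0=0,\qquad i(2\p_\rho+\Delta_{g_0}\rho)a_{l+1}=(A_0+V)a_l ,
\]
with compact support in the angular variables and with $a_0\ne0$ on the segment. Let $\theta(\rho)$ be a real cutoff that rises from $0$ to $1$ near $x$ and falls back to $0$ near $x'$. Set
\[
w=e^{-\alpha\varphi}\,\theta(\rho)\,e^{i\mu\rho}\sum_{l\le L+1}\mu^{-l}a_l .
\]
By (\ref{eq:conj}),
\[
(A-\mu^2)w=f+f'+e,\qquad\|e\|\le C_r\sigma,\qquad\|w\|+\|f\|+\|f'\|\le C_r\omega .
\]
Here $f$ and $f'$ are the two parts of the commutator with $\theta$. If the tube and the transition intervals are small, they are supported in $B_x$ and in $\{\chi_{x'}=1\}$, respectively. Moreover,
\[
\Im(f',w)=-2\mu\int_{\{\chi_{x'}=1\}}\theta\theta'|a_0|^2\,dV_{g_0}+O(1)\ge1
\]
for large $\omega$.

By (\ref{eq:neighbor}) and (\ref{eq:gap}),
\[
\|Gf'\|^2\le\|f'\|^2\Big(1+\sum_{0<|\lambda_j-\lambda_k|\le1}\frac{\int\chi_{x'}\phi_j^2\,dV_g}{|\lambda_j-\lambda_k|^2}\Big)\le\omega^C\sigma^{-3/2}.
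\]
Since $w=G(f+f'+e)+(w,\phi_k)\phi_k$, we have
\[
(w,f')=(f,Gf')+(Gf',f')+(e,Gf')+(w,\phi_k)(\phi_k,f').
\]
The second term on the right is real. The last two are bounded by $\omega^C\sigma^{1/4}$, which is less than $1/2$ if $L$ is large. Taking imaginary parts gives $|(f,Gf')|\ge1/2$. We take for $h$ the real or the imaginary part of $f'/\|f'\|$.
\end{proof}

We now fix $L$. From here on the constants $C$ may depend on it, but still not on $r$.

\begin{lemma}\label{lem:derivative}
For every $C_1\ge1$ there is $C_2>C_1$, independent of $r$, with the following property. Let $\varphi\in\cU$ and $k\in\cK$, let $x,x'\in\cX$ be linked, and suppose that
\[
\|\phi_k\|_{L^2(B_x)}\ge e^{-C_1r\omega},\qquad\|\phi_k\|_{L^2(B_{x'})}\le e^{-C_2r\omega}.
\]
Then there are a unit vector $\xi\in H^m$ and a real function $h$, supported in $B_{x'}$, such that $\|h\|\le1$ and $|(d\phi_k[\xi],h)|\ge e^{-C_2r\omega}$.
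\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{lem:green}. Put $v=Gh$, $\beta=(h,\phi_k)$ and $\mu=\sqrt{\lambda_k}\le2\omega$. Then $(A-\mu^2)v=h-\beta\phi_k$ and $|\beta|\le e^{-C_2r\omega}$. Since $h=0$ in $B(x,9r)$, elliptic regularity and (\ref{eq:gap}) bound $v$ by $\omega^C$ both in $H^2(M)$ and in $L^\infty(B(x,8r))$.

The functions $e^{\mu s}\phi_k$ and $e^{\mu s}(v-\beta s\phi_k/(2\mu))$ are harmonic on $\R\times B(x,8r)$. They are bounded by $e^{Cr\omega}$ for $|s|<2r$. Let $C_3\le C_2$. If $|\phi_k|$ is at most $e^{-C_3r\omega}$ on a third of $B_x$, then Lemma \ref{lem:small}(a) gives $|\phi_k|\le e^{(C-\gamma C_3)r\omega}$ on all of $B_x$. The same holds for $v$. We choose $C_3$, depending on $C_1$, so large that this contradicts the lower bounds for $\phi_k$ and $v$ in $L^2(B_x)$.

It follows that $|\phi_kv|\ge e^{-2C_3r\omega}$ on a third of $B_x$. By Lemma \ref{lem:test} there is a unit vector $\xi$ with
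\[
\int_M(2\lambda_k\xi-\alpha\Delta_g\xi)\phi_kv\,dV_g\ge e^{-C_4r\omega},
\]
where $C_4\ge C_3+C_1$ depends only on $C_1$, $C_3$ and $m$. By (\ref{eq:D}),
\[
d\phi_k[\xi]=\sum_{j\ne k}\frac{D_{jk}(\xi)}{\kappa_k-\kappa_j}\phi_j=G\big((2\lambda_k\xi-\alpha\Delta_g\xi)\phi_k\big)+\xi\phi_k-(\xi\phi_k,\phi_k)\phi_k .
\]
Pair this with $h$. The first term gives the integral above. The other two contribute at most $2e^{-C_2r\omega}$. So $C_2=C_4+1$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Consider the pairs $\iota=(k,i)$ with $k\in\cK$ and $i\le l$. There are at most $N'=lN$ of them. At $\varphi_*$, the function $\phi_k$ has norm at least $1/C_r$ on one of the covering balls. Let $x_0^\iota,\dots,x_J^\iota=z_i$ be the chain from the center of that ball. We construct $\varphi_0=\varphi_*,\varphi_1,\dots,\varphi_J\in\cU$ such that
\begin{equation}\label{eq:induction}
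\|\phi_k(\varphi_j)\|_{L^2(B(x_j^\iota,r))}\ge e^{-C^{(j)}r\omega}\qquad\text{for all }\iota=(k,i),
\end{equation}
with $C^{(j)}$ independent of $r$. This holds for $j=0$ with $C^{(0)}=1$.

Assume (\ref{eq:induction}) for some $j<J$. Let $C_2$ correspond to $C_1=C^{(j)}$ in Lemma \ref{lem:derivative}, and put $\delta=e^{-C_2r\omega}$. Call $\iota$ \emph{bad} if $\phi_k(\varphi_j)$ has norm at most $\delta$ on $B(x_{j+1}^\iota,r)$. For a bad pair the points $x^\iota_j$ and $x^\iota_{j+1}$ are distinct, hence linked, and Lemma \ref{lem:derivative} provides $\xi_\iota$ and $h_\iota$. Set
\[
\varphi_{j+1}=\varphi_j+\delta^2\sum_{\iota\text{ bad}}\theta_\iota\xi_\iota,\qquad\theta_\iota\in[-1,1].
\]
The step is exponentially small, so all $J$ steps stay in $\cU$. If $\iota$ is not bad, the norm of $\phi_k(\varphi_{j+1})$ on $B(x_{j+1}^\iota,r)$ is at least $\delta-\omega^C\delta^2$. If $\iota$ is bad, Taylor's formula gives
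\[
(\phi_k(\varphi_{j+1}),h_\iota)=\ell_\iota(\theta)+O(\omega^C\delta^4),
\]
where $\ell_\iota$ is affine and $|\p\ell_\iota/\p\theta_\iota|\ge\delta^3$. The set where $|\ell_\iota|\le\delta^3/(2N')$ occupies a fraction at most $1/(2N')$ of the cube of parameters. So we can choose $\theta$ outside all these sets. For large $\omega$, (\ref{eq:induction}) then holds for $j+1$ with $C^{(j+1)}=4C_2$.

Let $\varphi=\varphi_J$. Its $H^m$ norm tends to zero as $\omega\to\infty$. A normalized real eigenfunction with frequency in $[r\omega,\omega]$ is $\pm\phi_k$ for some $k\in\cK$. It has norm at least $e^{-Cr\omega}$ on $B_{z_i}\subset B(y_i,4r)$. Lemma \ref{lem:small}(b), applied to $e^{s\sqrt{\lambda_k}}\phi_k$, gives $\|\p_\nu\phi_k\|_{L^2(\Gamma^i)}\ge e^{-Cr\omega}$. For frequencies below $r\omega$, the same bound follows from (\ref{eq:spectral}). Thus $K_{\Gamma^i}(\omega)\le e^{Cr\omega}$ with $C$ independent of $r$, and we choose $r<\eps/C$.
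\end{proof}

\section{Inverse problem with measurements on a finite time interval}

The next proof uses low frequency controls in the manner of Lebeau and Robbiano \cite{LR}.

\begin{proof}[Proof of Theorem \ref{thm:time}]
Choose nonempty open sets $\Gamma_p'$ with compact closure in $\Gamma_p$. Let $c\ge1$ be an exponent in (\ref{eq:spectral}) that is valid for both of them, and define $T_*=28c$. The manifold $\tilde M$ has its own such sets and exponent. Replace $c$ by the larger of the two exponents and put $L=7c$, so that $T\ge4L$. We may assume that $T$ is finite. All limits below are taken as $\omega\to\infty$.

Consider the functions
\[
\mm(\mu)=\mu^{2i}\cosh(s\mu)\cosh(s'\mu)e^{-k\mu^2/\omega},\qquad i\in\{0,1\},\quad k\in\{1,2\},\quad|s|,|s'|\le1 .
\]
For $|t|\ge2$, each derivative of the Fourier transform of $\mm$ is bounded by $e^{-\omega(t^2-4)/8}$ times a polynomial in $t$ and $\omega$. Cut this transform off in $T-1<|t|<T$ and apply (\ref{eq:mult}). Since $(T-1)^2-4>8L^2$, we obtain
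\begin{equation}\label{eq:approx}
\cN_2\mm(\sqrt A)\cN_1^*-\tilde\cN_2\mm(\sqrt{\tilde A})\tilde\cN_1^*=O(e^{-L^2\omega}),
\end{equation}
in the sense of kernels, locally uniformly on $\Gamma_2\times\Gamma_1$.

Let $\phi\in E_\lambda$. By (\ref{eq:spectral}) and duality, there is $h\in L^2((-1,1)\times\Gamma_1')$ with norm $O(e^{cL\omega})$ such that $\Pi_{L\omega}\int_{-1}^1\cosh(s\sqrt A)\cN_1^*h(s)ds=\phi$. Put
\[
\psi=\int_{-1}^1e^{-A/\omega}\cosh(s\sqrt A)\cN_1^*h(s)\,ds,
\]
and define $\tilde\psi$ on $\tilde M$ by the same formula with the same $h$. The parts of $\psi$ and $\tilde\psi$ with frequencies above $L\omega$ are $O(e^{(4cL-L^2)\omega})$ in every $C^l$. This remains true after applying $\cosh(s\sqrt A)$ or $\cosh(s\sqrt{\tilde A})$ with $|s|\le1$. As $\Pi_{L\omega}\psi=e^{-\lambda/\omega}\phi$, we have $\psi\to\phi$ and
\[
\cN_2\cosh(s\sqrt A)(A-\lambda)\psi=O(e^{(4cL-L^2)\omega}).
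\]

By (\ref{eq:approx}), the corresponding expression for $\tilde\psi$ obeys the same bound locally uniformly on $\Gamma_2$. Then (\ref{eq:spectral}) on $\tilde M$ gives $\tilde\Pi_{L\omega}(\tilde A-\lambda)\tilde\psi=O(e^{(5cL-L^2)\omega})$, which decays exponentially. Hence $\tilde\psi-\tilde P_\lambda\tilde\psi\to0$ in $C^\infty$. Also $\tilde\cN_2\tilde\psi\to\cN_2\phi$ by (\ref{eq:approx}). Since $\tilde\cN_2$ is injective on the finite-dimensional space $\tilde E_\lambda$, the functions $\tilde\psi$ converge to an element $U\phi\in\tilde E_\lambda$ with $\tilde\cN_2U\phi=\cN_2\phi$. This identity shows that $U$ is linear and injective. Interchanging the manifolds shows that $\dim E_\lambda=\dim\tilde E_\lambda$, so $U$ is bijective.

Now interchange $\Gamma_1$ and $\Gamma_2$. For $\phi'\in E_\lambda$ we get functions $\psi'\to\phi'$ and $\tilde\psi'\to U'\phi'$, where $\tilde\cN_1U'\phi'=\cN_1\phi'$. By (\ref{eq:approx}) with $k=2$,
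\[
(\tilde\psi,\tilde\psi')-(\psi,\psi')=O(e^{(2cL-L^2)\omega}).
\]
Hence $(U\phi,U'\phi')=(\phi,\phi')$, that is, $U'=(U^*)^{-1}$. Lemma \ref{lem:data} completes the proof.
\end{proof}

\begin{remark}\label{rem:potential}
\rm The same proof works for $A=-\Delta_g+q$ with $q$ smooth and real. The multipliers are entire functions of $A$, and the implication from (i) to (ii) in Lemma \ref{lem:data} is not used. To obtain (\ref{eq:spectral}), choose $c_0>\sup|q|$ and a positive solution $u_0$ of $(-\Delta_g+q+c_0)u_0=0$. For small $|s|$, division by $u_0(x)\cos(\sqrt{c_0}\,s)$ turns $(\p_s^2-A)u=0$ into an equation in divergence form. The argument of the appendix applies to that equation.
\end{remark}

\section{Nonuniqueness and closed manifolds}

Warped products built from binary words, analyzed by transfer matrices, were introduced in this problem by Ylinen \cite{Yl}. We claim no novelty for this mechanism, and include a short version with boundary for completeness.

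\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\chi\in C^\infty(\R)$ be small, positive on $(1/4,3/4)$, zero elsewhere, and not symmetric about $1/2$. Divide $\R/10\mathbb Z$ into ten unit cells, starting at $0$. A binary word of length ten defines a function that equals $1$ on the cells marked $0$, and a translate of $1+\chi$ on the cells marked $1$. Let $f$ and $\tilde f$ correspond to the words
\[
01\,|\,100\,10\,001\qquad\text{and}\qquad10\,|\,100\,01\,001 .
\]
On $(\R/10\mathbb Z)\times\mathbb D$ put $g=dx^2+f^2dy^2$ and $\tilde g=dx^2+\tilde f^2dy^2$. Let $I_1=(-\frac14,\frac14)$, $I_2=(\frac74,\frac94)$ and $\Gamma_p=I_p\times\p\mathbb D$. Both functions equal one on $I_1\cup I_2$.

Fix $z\notin\R$ and a Dirichlet eigenvalue $\kappa$ of $\mathbb D$. Separation of variables leads to the equation
\[
-(f^{n-1}u')'+(\kappa f^{n-3}-zf^{n-1})u=0 .
\]
Let $a,b\in SL_2(\mathbb C)$ be its transfer matrices for $(u,f^{n-1}u')$ across cells marked $0$ and $1$. The transfer matrices from $0$ to $2$ and from $2$ to $10$ are
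\[
X=ba,\quad Y=ba^2(ab)a^2b,\qquad\tilde X=ab,\quad\tilde Y=ba^2(ba)a^2b .
\]
Put $W=ab-ba$. The Cayley--Hamilton theorem gives $X^{-1}-\tilde X^{-1}=W$ and $aWa=bWb=W$. Hence $Y-\tilde Y=W$, and $X^{-1}-Y=\tilde X^{-1}-\tilde Y$.

Outside $I_1$, a source supported in $I_1$ has the same effect as a jump $\mathbf j$ of the Cauchy data at $0$, and $\mathbf j$ is the same for both metrics. The Cauchy data $\mathbf c$ of the periodic solution at $2$ satisfy $(X^{-1}-Y)\mathbf c=\mathbf j$. This matrix is invertible since $z\notin\R$. So the two resolvents agree as maps from $I_1\times\mathbb D$ to $I_2\times\mathbb D$. Taking residues gives (ii) of Lemma \ref{lem:data}. Both operators $\Lambda^T_{\Gamma_1,\Gamma_2}$ vanish for small $T$, so that lemma yields $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$.

The isometry class of $g$ determines $f$ up to translation and reflection. If $n=2$, the Gauss curvature along each boundary circle is $-f''/f$, and it determines the positive periodic function $f$ with minimum one. If $n\ge3$, the shape operator of the boundary has kernel spanned by $\p_x$, and its other eigenvalue is $1/f$. A reflection cannot relate $f$ and $\tilde f$, because $\chi$ is not symmetric. Neither can a translation, because the numbers of zeros between successive ones form the different cyclic sequences $(0,2,3,1)$ and $(0,1,3,2)$.
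\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Replace normal derivatives by restrictions, and surface measures by volume measures. Then (\ref{eq:spectral}) follows from Lemma \ref{lem:small}(a) and Chebyshev's inequality, and (\ref{eq:pm}) holds with the opposite sign. The proofs of Lemma \ref{lem:data} and Theorem \ref{thm:time} are otherwise unchanged.

In Section \ref{sec:criterion}, we have $U\phi=\phi$ on $\Gamma_2$. So the interior case of Lemma \ref{lem:uc} applies to the pairs with $y\in\Gamma_2$, and Lemma \ref{lem:distance} holds. Taking $x\in\Gamma_2$ in that lemma shows that the identification on $\Gamma_2$ preserves distances. Hence $\Gamma_2\subset\Omega$, and the continuation argument proceeds as before.

In Section \ref{sec:generic}, choose $z_i$ with $B_{z_i}\subset\Gamma^i$ and omit the use of Lemma \ref{lem:small}(b). As $\lambda_1=0$, Lemma \ref{lem:test} does not apply to the case $j=1$ of (\ref{eq:gap}). That case is immediate from $\lambda_2\ge1/C$.
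\end{proof}

\section*{Appendix}

We derive Lemma \ref{lem:small} from two known estimates. Both concern solutions of $\operatorname{div}(a\nabla u)=0$, where $a$ is symmetric, uniformly elliptic and Lipschitz. Their constants depend on $a$ only through its ellipticity and Lipschitz bounds.

The first is due to Logunov and Malinnikova \cite[Theorem 2.1]{LM}. Suppose that $u$ is a solution in a bounded domain $\mathcal O$, that $E,E'\subset\mathcal O$ are at distance at least $\rho>0$ from $\p\mathcal O$, and that $|E|\ge m_0>0$. Then
\[
\sup_{E'}|u|\le C(\sup_E|u|)^\gamma(\sup_{\mathcal O}|u|)^{1-\gamma},
\]
where $C$ and $\gamma>0$ depend also on $\mathcal O$, $\rho$ and $m_0$.

The second is the local stability of the Cauchy problem, see \cite[Lemma 4.3]{Lin} and \cite{ARRV}. Suppose that $u$ is a solution in the unit half ball with $|u|\le1$, that it vanishes on the flat part of the boundary, and that its normal derivative there has $L^2$ norm at most $\eps$. Then the $L^2$ norm of $u$ on the half ball of radius $1/2$ is at most $C\eps^\gamma$.

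\begin{proof}[Proof of Lemma \ref{lem:small}]
Double $M$ along its boundary, using the boundary normal coordinates of $g_0$. The even extension of $g$ is Lipschitz, uniformly in $\varphi$, and the odd extension of $u$ is a weak solution. Choose coordinates in which $g_0$ is Euclidean at $x$, and rescale them and $s$ by $1/r$. For small $r_0$, the rescaled equation holds in $(-2,2)\times\{|x|<7\}$, with ellipticity and Lipschitz bounds independent of $r$ and $x$. The set to be estimated lies in $(-1,1)\times\{|x|<5\}$.

In case (a), the rescaled set $(-r,r)\times E$ has measure bounded below, and the first estimate applies. In case (b), the second estimate and Chebyshev's inequality show that $u$ is small on half of a fixed small half ball. We then apply the first estimate. In both cases the exponent does not depend on $r$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

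\bibitem{Be} M. I. Belishev, An approach to multidimensional inverse problems for the wave equation, \emph{Dokl. Akad. Nauk SSSR} 297 (1987), 524--527.

\bibitem{BeKu} M. I. Belishev and Y. V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), \emph{Comm. Partial Differential Equations} 17 (1992), 767--804.

\bibitem{BW} D. D. Bleecker and L. C. Wilson, Splitting the spectrum of a Riemannian manifold, \emph{SIAM J. Math. Anal.} 11 (1980), 813--818.

\bibitem{DKN} T. Daud\'e, N. Kamran and F. Nicoleau, Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets, \emph{Ann. Inst. Fourier} 69 (2019), 119--170.

\bibitem{JL} D. Jerison and G. Lebeau, Nodal sets of sums of eigenfunctions, in \emph{Harmonic Analysis and Partial Differential Equations}, Univ. Chicago Press, 1999, 223--239.

\bibitem{KaKu} A. Katchalov and Y. Kurylev, Multidimensional inverse problem with incomplete boundary spectral data, \emph{Comm. Partial Differential Equations} 23 (1998), 55--95.

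\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{KKLO} Y. Kian, Y. Kurylev, M. Lassas and L. Oksanen, Unique recovery of lower order coefficients for hyperbolic equations from data on disjoint sets, \emph{J. Differential Equations} 267 (2019), 2210--2238.

\bibitem{LNOY} M. Lassas, M. Nursultanov, L. Oksanen and L. Ylinen, Disjoint data inverse problem on manifolds with quantum chaos bounds, arXiv:2303.13342.

\bibitem{LO10} M. Lassas and L. Oksanen, Inverse problem for wave equation with sources and observations on disjoint sets, \emph{Inverse Problems} 26 (2010), 085012; arXiv:1001.4940.

\bibitem{LO14} M. Lassas and L. Oksanen, Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets, \emph{Duke Math. J.} 163 (2014), 1071--1103.

\bibitem{LL} C. Laurent and M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, \emph{J. Eur. Math. Soc.} 21 (2019), 957--1069; arXiv:1506.04254.

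\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{Lin} F.-H. Lin, Nodal sets of solutions of elliptic and parabolic equations, \emph{Comm. Pure Appl. Math.} 44 (1991), 287--308.

\bibitem{LM} A. Logunov and E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, \emph{Proceedings of the ICM 2018}; arXiv:1711.10076.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{Yl} L. Ylinen, Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold, arXiv:2610.00871 (2026).

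\end{thebibliography}

\end{document}
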